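\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\bigstar$}

\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\VV}{\mathcal V}
\newcommand{\YY}{\mathcal Y}
\newcommand{\DD}{\mathscr D}
\newcommand{\FF}{\mathscr F}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
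\newcommand{\fN}{\mathfrak N}
\newcommand{\bL}{\mathbb L}
\newcommand{\LRD}{L(\mathbb R)[\DD]}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\lraw}{\longrightarrow}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\suc}{succ}

\begin{document}

\title{Big Ramsey Degrees in Ultraproducts for Definable Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Ramsey theory of a class of finite structures transfers to its ultraproducts for all definable colorings, and not only for the internal ones. Assume a supercompact cardinal and let $\DD$ be a selective ultrafilter; for consistency an inaccessible cardinal suffices. Under CH, the big Ramsey degrees of an ultraproduct, computed for colorings in $\LRD$, are exactly the small Ramsey degrees of its age, provided that the factors embed in the ultraproduct. For Ramsey classes the transfer holds with infinite exponents: every definable coloring of the embeddings of a countable structure, even by real numbers, is constant on a copy of the ultraproduct. Inside $\LRD$, where no restriction is placed on the colorings, the ultrapower of a countable structure with finite big Ramsey degrees has exactly the same degrees. In particular, the degrees of the hyperrationals there are Devlin's tangent numbers, and the hypernaturals satisfy $\mathbb N^*\lraw(\mathbb N^*)^\tau_2$ for every countable order type $\tau$.
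\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Each way of forming a limit of finite structures raises the question of which partition theorems survive in the limit. This paper answers the question for ultraproducts and for the colorings that can be defined from the ultrafilter.

The finite and the infinite theorems of Ramsey have the same form, but the two part ways as soon as the homogeneous set has to carry a structure. Finite linear orders satisfy the finite theorem, whereas Sierpi\'nski colored the pairs of rationals so that no copy of $\mathbb Q$ is homogeneous. The discrepancy is measured by Ramsey degrees.

\begin{notation}
We write $\binom{\fN}{\AAA}$ for the set of substructures of $\fN$ isomorphic to $\AAA$, and $\Emb(\fB,\fN)$ for the set of embeddings of $\fB$ into $\fN$. The relation $\fM\lraw(\fN)^{\AAA}_{k,\ell}$ says that every map $\binom{\fM}{\AAA}\to k$ takes at most $\ell$ values on $\binom{\fN'}{\AAA}$ for some copy $\fN'$ of $\fN$ in $\fM$. We omit $\ell$ when it is $1$.
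\end{notation}

\begin{definition}
Let $\KK$ be a class of finite structures and $\AAA\in\KK$. The \textbf{small Ramsey degree} $t(\AAA,\KK)$ is the least $\ell$ such that for all $k\in\omega$ and $\BB\in\KK$ some $\CC\in\KK$ satisfies $\CC\lraw(\BB)^\AAA_{k,\ell}$. The \textbf{big Ramsey degree} $T(\AAA,\fN)$ is the least $\ell$ such that $\fN\lraw(\fN)^\AAA_{k,\ell}$ for all $k\in\omega$. Either degree is $\infty$ if there is no such $\ell$. We call $\KK$ a \textbf{Ramsey class} if all its members are rigid and have small Ramsey degree $1$.
\end{definition}

Devlin \cite{Devlin} proved that the big Ramsey degree of $n$-tuples in $\mathbb Q$ is the tangent number $t_n$, where $t_1,t_2,t_3,\ldots=1,2,16,\ldots$. Finite big Ramsey degrees are now known for many countable structures, such as the Rado graph \cite{Sauer}, the triangle-free Henson graph \cite{Dobrinen} and the generic $3$-uniform hypergraph \cite{BCHKV}. At certain large cardinals they are consistent for saturated linear orders \cite{DLM}.

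Barto\v sov\'a, D\v zamonja, Patel and Scow \cite{BDPS} began the study of these degrees in an ultraproduct $\fM^*=\prod_{i\in\omega}\fM_i/\DD$ of finite structures. Under CH and a mild condition on the factors, they showed that small Ramsey degrees bound big Ramsey degrees in $\fM^*$ as long as the colorings are \emph{internal}, that is, ultraproducts of colorings of the factors. They also deduced from \cite{Tod87} that this fails for arbitrary colorings, already for pairs in a linear order. They asked what happens for other special types of colorings, and for continuous colorings by $[0,1]$ \cite[Questions 7.5 and 7.7]{BDPS}.

There is a great deal of room between their two results. Internal colorings are not even closed under countable Boolean operations, while the counterexample uses a well-ordering of the continuum. We shall see that the positive result extends to every coloring that can be defined from the ultrafilter, in the following sense.

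\begin{hypothesis}\label{hyp}
We assume one of the following.
\begin{itemize}
\item[(H1)] The universe is $V[G][\DD]$, where $G$ is generic for the L\'evy collapse $\Col(\omega,{<}\kappa)$ of an inaccessible cardinal $\kappa$, and $\DD$ is generic over $V[G]$ for $([\omega]^\omega,\subseteq^*)$. A set is \textbf{definable} if it is definable from $\DD$, reals and ordinals.
\item[(H2)] There is a supercompact cardinal, and $\DD$ is any selective ultrafilter on $\omega$. A set is \textbf{definable} if it belongs to $\LRD$.
\end{itemize}
\end{hypothesis}

In both cases the universe satisfies ZFC, and under (H1) it satisfies CH. In both cases $\LRD$ is a model of ZF+DC whose members are all definable. Thus the definable colorings include the internal ones and all those obtained from a sequence of internal relations by Borel operations, limits along $\DD$, and quantification over reals or over countable sequences from $\fM^*$.

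The \textbf{main theorem} of the paper is Theorem \ref{main}. It says that a definable coloring of the copies of $\AAA$ in $\fM^*$, even with real numbers as colors, takes at most $t(\AAA,\age(\fM^*))$ values on an internal substructure with the same age as $\fM^*$. Under CH this substructure contains a copy of $\fM^*$. If the factors embed in $\fM^*$, as they do in \cite{BDPS}, the bound is attained, so that
\[
T_{\mathrm{def}}(\AAA,\fM^*)=t(\AAA,\age(\fM^*))
\]
(Corollary \ref{CH}). This answers the two questions above for definable colorings, whichever topology is put on the ultraproduct.

The second part of the main theorem concerns colorings of \emph{infinite} substructures. If $\age(\fM^*)$ is a Ramsey class and $\fB$ is any countable structure, then every definable coloring of $\Emb(\fB,\fM^*)$ is constant on an internal substructure with the same age, and so under CH on a copy of $\fM^*$. For Fra\"iss\'e limits, infinite-dimensional theorems were asked for in \cite{KPT}. They are known for particular classes, after the limit has been expanded by a big Ramsey structure \cite{DZ}. In an ultraproduct the finite Ramsey property is all that is needed.

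The copy of $\fM^*$ in these statements is found using the Axiom of Choice. Our last result, Theorem \ref{ultrapower}, takes place entirely inside $\LRD$, and so concerns \emph{all} colorings. If a countable structure $\fK$ has finite big Ramsey degrees, then
\[
\LRD\models\quad T(\AAA,\fK^\omega/\DD)=T(\AAA,\fK).
\]
In this model each of the computations of big Ramsey degrees for a countable structure therefore holds also for an uncountable, countably saturated structure. The lower bound rests on a canonization theorem: every definable function on the ultrapower is internal on an internal copy of it.

Some hypothesis beyond ZFC+CH is necessary. If $V=L$, then every set is definable in either sense, including the counterexample of \cite[Corollary 6.3]{BDPS}. We do not know for which non-selective ultrafilters the results hold.

Let us indicate the sources of the method. Proving partition properties in the L\'evy collapse by means of generic sequences is due to Mathias \cite{Mathias}, and the trees that we use go back to Louveau \cite{Louveau}. The idea of analyzing sets in $\LRD$ by homogenizing the forcing relation comes from Henle, Mathias and Woodin \cite{HMW} and from Di Prisco and Todor\v cevi\'c \cite{DPT98}; see also \cite{LZ}. For colorings of single points, our main theorem is close to the parametrized partition theorems for products of finite sets in \cite{DPT03,SZ}. Kowalczyk \cite{Kow} studies cardinalities of ultraproducts of finite sets in ZF+DC. Infinite-exponent relations on linear orders and other structures are studied in ZF by Gardiner, Schilhan and Weinert \cite{GS,GSW}. They show, for instance, that $2^\omega\lraw(\tau)^\tau_2$ fails in the lexicographic order for every countably infinite order type $\tau$ other than $\omega+k$ and $k+\omega^*$.

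The paper is organized as follows. Section \ref{prelim} collects the results that we quote. Section \ref{boxes} turns small and big Ramsey degrees into a common pigeonhole principle. Section \ref{threads} contains the forcing argument. The main theorem is in Section \ref{mainsec}, and ultrapowers and linear orders are treated in Section \ref{powers}. Section \ref{open} lists some problems. Section \ref{appendix} is an appendix that proves a known genericity criterion in the form in which we need it.

\section{Preliminaries}\label{prelim}

\subsection{Structures and ultraproducts}

All structures are in a finite relational signature. A countable structure may be finite, and its universe is taken to be a subset of $\omega$. We identify a subset of a structure with the substructure it induces. The \emph{age} of a structure is the class of finite structures that embed in it. Any object coded by a subset of $\omega$ is called a real.

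An element of $\fM^*=\prod_i\fM_i/\DD$ is the class $[a]$ of a function $a=(a[i])_{i}$, which need only be specified on a set in $\DD$. For a tuple $\bar a$ of such functions, $\bar a[i]$ and $[\bar a]$ are defined coordinatewise. An \emph{internal substructure} of $\fM^*$ is one of the form $\prod_i\fN_i/\DD$ with $\fN_i\subseteq\fM_i$.

\begin{fact}\label{universal}
If $\fN^*$ is an ultraproduct over a nonprincipal ultrafilter on $\omega$, then every structure of size at most $\aleph_1$ whose age is contained in $\age(\fN^*)$ embeds in $\fN^*$.
\end{fact}

Indeed, $\fN^*$ is $\aleph_1$-saturated, so it realizes every type in $\aleph_1$ variables over the empty set; see \cite[Sections 2 and 8]{BDPS}.

\subsection{The L\'evy collapse}

Let $\kappa$ be inaccessible and let $G$ be generic for $\Col(\omega,{<}\kappa)$. A model is \emph{intermediate} if it has the form $V[g]$, where $g\in V[G]$ is generic over $V$ for a poset of size less than $\kappa$.

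\begin{fact}[Solovay \cite{Solovay}; see {\cite[\S\S10--11]{Kanamori}}]\label{levy}
The model $V[G]$ satisfies CH, and each of its reals lies in an intermediate model. Let $N$ be intermediate.
\begin{enumerate}
\item If $\mathbb P\in N$ has size less than $\kappa$ in $N$, then $\mathcal P(\mathbb P)\cap N$ is countable in $V[G]$. If $\mathbb P$ is a poset and $g\in V[G]$ is $\mathbb P$-generic over $N$, then $N[g]$ is intermediate.
\item A statement with parameters in $N$ holds in $V[G]$ if and only if $N$ satisfies that $\Col(\omega,{<}\kappa)$ forces it.
\item A countable set of reals that is definable in $V[G]$ from parameters in $N$ is contained in $N$.
\end{enumerate}
\end{fact}

\subsection{Generic ultrafilters}

The forcing $([\omega]^\omega,\subseteq^*)$ is $\sigma$-closed, so it adds no reals. Its generic filter $\DD$ is a selective ultrafilter. In particular $\DD$ is a P-point: for any countably many sets in $\DD$, some set in $\DD$ is almost contained in each of them. The symbol $X\Vdash\varphi$, for $X\in[\omega]^\omega$, always refers to this forcing. Note that $X\Vdash Y\in\DD$ if and only if $X\subseteq^*Y$.

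\begin{fact}\label{large}
Suppose that $\kappa$ is supercompact.
\begin{enumerate}
\item \textup{(Shelah and Woodin \cite{SW})} If $G$ is generic for $\Col(\omega,{<}\kappa)$, then $L(\mathbb R)^V$ and $L(\mathbb R)^{V[G]}$ satisfy the same sentences.
\item \textup{(Todor\v cevi\'c; see \cite{Farah})} Every selective ultrafilter is generic over $L(\mathbb R)$ for $([\omega]^\omega,\subseteq^*)$.
\end{enumerate}
\end{fact}

\section{Partition properties and boxes}\label{boxes}

In this section and the next, fix a structure $\fK$ with universe $\omega$ and put $\KK=\age(\fK)$. For $H\subseteq\fK$, let $\|H\|$ be the supremum of those $n$ for which $\fK\res n$ embeds in $H$.

\subsection{Small and big boxes}

\begin{definition}
A \textbf{box} is a sequence $p=(H^p_i)_{i\in\dom p}$ of subsets of $\fK$, indexed by an infinite subset of $\omega$, of one of two kinds:
\begin{itemize}
\item \emph{small}: each $H_i^p$ is finite, and $\|H^p_i\|$ tends to infinity;
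\item \emph{big}: each $H^p_i$ is isomorphic to $\fK$.
\end{itemize}
For boxes of the same kind, $q\le p$ means that $\dom q\subseteq\dom p$ and $H^q_i\subseteq H^p_i$ for all $i\in\dom q$. We write $q\le^*p$ if this holds once finitely many indices are deleted from $q$.
\end{definition}

We fix one of the two kinds and consider only boxes of that kind. For $\AAA\in\KK$, let $d(\AAA)$ be $t(\AAA,\KK)$ if the boxes are small and $T(\AAA,\fK)$ if they are big. A set of boxes is \emph{dense below} $p$ if every $r\le p$ has some $q\le r$ in the set.

\begin{lemma}\label{diagonal}
If $\FF$ is a nonempty, countable, downward $\le^*$-directed family of boxes below $p$, then some $q\le p$ satisfies $q\le^*r$ for all $r\in\FF$.
\end{lemma}

\begin{proof}
Take a $\le^*$-decreasing sequence $(r_n)$ that is coinitial in $\FF$. After deleting finitely many indices from each term, we may assume that it is $\le$-decreasing. Choose $i_0<i_1<\cdots$ with $i_n\in\dom r_n$ and $\|H^{r_n}_{i_n}\|\ge n$. Put $\dom q=\{i_n:n\in\omega\}$ and $H^q_{i_n}=H^{r_n}_{i_n}$.
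\end{proof}

\subsection{Indivisible shapes}

\begin{definition}
A \textbf{shape} is a set $E\subseteq\omega^\ell$, where $1\le\ell<\omega$. For a box $p$, put
\[
E(p)=\{(i,e): i\in\dom p,\ e\in E\cap(H^p_i)^\ell\}.
\]
The shape is \textbf{indivisible below} $p$ if for every $r\le p$ the set $E(r)$ is nonempty and, for every $c:\omega\times E\to2$, there is $q\le r$ such that $c$ is constant on $E(q)$.
\end{definition}

We identify a copy of $\AAA$ in $\fK$ with its increasing enumeration, so that $\binom{\fK}{\AAA}$ is a shape.

\begin{lemma}\label{split}
Suppose that $d=d(\AAA)$ is finite. For a dense set of boxes $p$ there are pairwise disjoint shapes $E^1,\ldots,E^d\subseteq\binom{\fK}{\AAA}$, each indivisible below $p$, whose union contains $\binom{H^p_i}{\AAA}$ for every $i\in\dom p$.

If $d=1$ and $\AAA$ is rigid, then $\Emb(\AAA,\fK)$, viewed as a set of tuples, is indivisible below every box.
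\end{lemma}

\begin{proof}
We first check the following.
\begin{itemize}
\item[$(*)$] For every box $r$, every $k\in\omega$ and all colorings $c_i:\binom{\fK}{\AAA}\to k$, there are $q\le r$ and a set of at most $d$ colors that contains the image of $\binom{H^q_i}{\AAA}$ under $c_i$ for every $i\in\dom q$.
\end{itemize}
If the boxes are big, each $H^r_i$ contains a copy of $\fK$ on which $c_i$ takes at most $d$ values. If they are small, choose $\CC_n\in\KK$ with $\CC_n\lraw(\fK\res n)^\AAA_{k,d}$, and indices $i_1<i_2<\cdots$ such that $\CC_n$ embeds in $H^r_{i_n}$. Then $H^r_{i_n}$ contains a copy of $\fK\res n$ on which $c_{i_n}$ takes at most $d$ values. In both cases the same set of colors occurs for infinitely many indices, and these indices give $q$.

Next, there is a finite coloring $\tau$ of $\binom{\fK}{\AAA}$ that takes at least $d$ values on $\bigcup_{i}\binom{H^r_i}{\AAA}$ for every box $r$. For big boxes this is the minimality of $T(\AAA,\fK)$. For small boxes, minimality gives $\BB\in\KK$ and $k$ such that each member of $\KK$ has a $k$-coloring with at least $d$ values on every copy of $\BB$. By compactness $\fK$ has such a coloring, and every box contains a copy of $\BB$.

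By $(*)$, below any box there is a box $p$ on which $\tau$ takes at most $d$ values. Then $\tau$ takes exactly the same $d$ values on every $r\le p$. Let $E^1,\ldots,E^d$ be the corresponding color classes, so that $E^s(r)\ne\emptyset$ for all $s$ and all $r\le p$. Given $r\le p$ and $c:\omega\times E^s\to2$, extend $c$ by $0$ and apply $(*)$ to the colorings $c_i(e)=(\tau(e),c(i,e))$. On the resulting box $q$ there are at most $d$ pairs of values, and their first coordinates take $d$ values. So $c$ is constant on $E^s(q)$.

For the last assertion, the embeddings of a rigid $\AAA$ correspond bijectively to its copies, so $(*)$ applies directly.
\end{proof}

\section{Definable colorings of boxes}\label{threads}

Put $\fK^*=\fK^\omega/\DD$. For a box $p$ with $\dom p\in\DD$, let $p^*$ be the internal substructure $\prod_iH^p_i/\DD$ of $\fK^*$. All our uses of Hypothesis \ref{hyp} go through the following theorem.

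\begin{theorem}\label{boxthm}
Assume Hypothesis \ref{hyp}, and let $p$ be a box with $\dom p\in\DD$. In each of the following situations there is a box $q\le p$ with $\dom q\in\DD$ that has the stated property.
\begin{enumerate}
\item Suppose that $d(\AAA)$ is finite and $\chi:\binom{p^*}{\AAA}\to2^\omega$ is definable. Then $\chi$ takes at most $d(\AAA)$ values on $\binom{q^*}{\AAA}$.
\item Suppose that every $\AAA\in\KK$ is rigid with $d(\AAA)=1$, that $\fB$ is countable with $\age(\fB)\subseteq\KK$, and that $\chi:\Emb(\fB,p^*)\to2^\omega$ is definable. Then $\chi$ is constant on $\Emb(\fB,q^*)$.
\item Suppose that $d(\AAA)$ is finite and $f:\binom{p^*}{\AAA}\to\omega^\omega/\DD$ is definable. Then $f$ is internal on $q^*$. That is, there are maps $f_i:\binom{\fK}{\AAA}\to\omega$ such that $f([\bar a])=[(f_i(\bar a[i]))_i]$ whenever $\bar a[i]\in\binom{H^q_i}{\AAA}$ for all $i$ in a set in $\DD$.
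\end{enumerate}
\end{theorem}

Until Subsection \ref{proofbox} we work in the model $V[G]$ of (H1), before $\DD$ is added. Statements about $\DD$ are statements of the forcing language.

\subsection{Generic threads}

Fix a box $p$ and a sequence $\vec E=(E_j)_{j\in\omega}$ of shapes $E_j\subseteq\omega^{\ell_j}$, each indivisible below $p$. We assume that either all $E_j$ equal one shape $E\subseteq\omega^\ell$, or else $\ell_j=j+1$ for all $j$, in which case we put $\ell=\omega$. For $q\le p$, let $\vec E^*(q)$ be the name for the set of $\ell$-tuples $[\bar a]$ from $\fK^*$ such that
\[
\{i:(i,\bar a[i]\res\ell_j)\in E_j(q)\}\in\DD\qquad\text{for every }j.
\]

\begin{definition}
A \textbf{thread} is a sequence $x=((i_j,e_j))_{j\in\omega}$ with $i_0<i_1<\cdots$ and $e_j\in E_j$. Its \emph{support} is $I(x)=\{i_j:j\in\omega\}$. It names the $\ell$-tuple $[x]$ from $\fK^*$ whose $n$-th entry is the class of the function that sends $i_j$ to $e_j(n)$ when $n<\ell_j$, and is $0$ elsewhere. A \textbf{stem} is a finite initial segment of a thread.
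\end{definition}

Suppose that a transitive model $N$ of ZFC contains $\vec E$ and a sequence $(\VV_j)_{j\in\omega}$, where $\VV_j$ is, in $N$, an ultrafilter on $\omega\times E_j$ containing $\{(i,e):i>n\}$ for every $n$. Let $\bL\in N$ be the following poset, ordered by inclusion. A condition is a tree $T$ of stems that has a \emph{trunk} $s\in T$, comparable with every member of $T$, such that
\[
\suc_T(t):=\{(i,e):t^\frown(i,e)\in T\}\in\VV_{|t|}
\]
for every $t\in T$ extending $s$. Two conditions with a common infinite branch intersect in a condition. Hence the conditions that have a given thread $x$ as a branch form a filter. We call $x$ \emph{generic} if this filter is generic over $N$. Every generic filter arises in this way, from the union of its trunks.

The next criterion is due to Judah and Shelah \cite{JS} in the case of a single ultrafilter on $\omega$. We prove it in Section \ref{appendix}.

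\begin{lemma}\label{criterion}
Suppose that for every function $Z\in N$ that assigns to each stem $t$ a set $Z(t)\in\VV_{|t|}$, we have $x(j)\in Z(x\res j)$ for all but finitely many $j$. Then the thread $x$ is generic.
\end{lemma}

The point of the next lemma is that, for suitable ultrafilters $\VV_j$, \emph{every} tuple from some box is named by a generic thread, and even by one through any prescribed condition.

\begin{lemma}\label{represent}
For every real $u$ there are an intermediate model $N$ containing $u,\fK,p,\vec E$, ultrafilters $\VV_j\ni E_j(p)$ as above, and a box $q\le p$ with the following property. Suppose that $T\in\bL$, that $Y\subseteq\dom q$ is infinite, and that $\bar a$ is an $\ell$-tuple from $\omega^\omega$ with $Y\Vdash[\bar a]\in\vec E^*(q)$. Then $T$ has a generic branch $x$ such that $I(x)\subseteq^*Y$ and $I(x)\Vdash[x]=[\bar a]$.
\end{lemma}

\begin{proof}
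Let $N_0$ be an intermediate model containing $u,\fK,p,\vec E$. In $N_0$, consider the boxes $r\le p$, preordered by $\le^*$. This forcing is $\sigma$-closed by Lemma \ref{diagonal}. By Fact \ref{levy}(1) it has a generic filter $\FF\in V[G]$ over $N_0$, and $N=N_0[\FF]$ is an intermediate model with the same reals as $N_0$. In $N$, put
\[
\VV_j=\{Z\subseteq\omega\times E_j: E_j(r)\subseteq Z\text{ for some }r\in\FF\}.
\]
The family $\FF$ is directed and closed under deleting finitely many indices, and no $E_j(r)$ is empty. So $\VV_j$ is a proper filter containing $E_j(p)$ and the sets $\{(i,e):i>n\}$. Given $r\le p$ and $c:\omega\times E_j\to2$ in $N_0$, the existence of $r'\le r$ with $c$ constant on $E_j(r')$ is a $\Sigma^1_1$ statement that is true in $V[G]$, and hence in $N_0$. By genericity of $\FF$, each $\VV_j$ is an ultrafilter in $N$.

In $V[G]$ the family $\FF$ is countable. Let $q\le p$ be a $\le^*$-lower bound for it, given by Lemma \ref{diagonal}. Let $Z\in N$ assign to each stem $t$ a set $Z(t)\in\VV_{|t|}$. By the choice of $q$ there is a function $h_Z$ from stems to $\omega$ such that
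\[
(i,e)\in E_{|t|}(q)\text{ and }i\ge h_Z(t)\quad\Longrightarrow\quad(i,e)\in Z(t).
\]
There are only countably many such $Z$. So there is one function $h$ such that, for every $Z$, we have $h(t)\ge h_Z(t)$ for all but finitely many stems $t$.

Now let $T,Y,\bar a$ be given, and let $s$ be the trunk of $T$. Put $Z_T(t)=\suc_T(t)$ if $t\in T$ extends $s$, and $Z_T(t)=\omega\times E_{|t|}$ otherwise. For each $j$, the assumption on $Y$ says that $(i,\bar a[i]\res\ell_j)\in E_j(q)$ for all but finitely many $i\in Y$. We may therefore extend $s$ to a thread $x$ by choosing, for $j\ge|s|$,
\[
x(j)=(i_j,\bar a[i_j]\res\ell_j)\in E_j(q),\qquad i_j\in Y,\qquad i_j\ge h(x\res j),\ h_{Z_T}(x\res j).
\]
The bound $h_{Z_T}$ makes $x$ a branch of $T$. The bound $h$ makes it generic, by Lemma \ref{criterion}. Clearly $I(x)\subseteq^*Y$. For each $n<\ell$, the functions that define the $n$-th entries of $[x]$ and of $[\bar a]$ agree on all but finitely many points of $I(x)$. Hence $I(x)\Vdash[x]=[\bar a]$.
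\end{proof}

By Fact \ref{levy}(1), every condition of $\bL$ has a generic branch in $V[G]$, and $N[x]$ is intermediate for generic $x$. By Fact \ref{levy}(2), a property $\varphi(x)$ of threads that is expressed in $V[G]$ with parameters from $N$ can be expressed in $N[x]$. Consequently:
\begin{itemize}
\item[$(\dagger)$] if a generic thread $x$ satisfies $\varphi$, then $x$ is a branch of a condition all of whose generic branches satisfy $\varphi$.
\end{itemize}

\subsection{Homogeneity and canonization}

A \emph{definable name} will mean a description of a set in $V[G][\DD]$ by a formula with $\DD$, a real and ordinals as parameters. The forcing relation for statements about such a name is definable in $V[G]$ from the same real and ordinals.

\begin{lemma}\label{homog}
Let $\YY$ be a definable name. There is $q\le p$ such that either $\dom q\Vdash\vec E^*(q)\subseteq\YY$ or $\dom q\Vdash\vec E^*(q)\cap\YY=\emptyset$.
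\end{lemma}

\begin{proof}
Apply Lemma \ref{represent} to the real parameter of $\YY$. Let $\varphi(x)$ be the statement $I(x)\Vdash[x]\in\YY$. By $(\dagger)$ there is $T\in\bL$ whose generic branches either all satisfy $\varphi$ or all satisfy $\neg\varphi$.

Suppose that they all satisfy $\varphi$. If $\dom q$ does not force $\vec E^*(q)\subseteq\YY$, then, since no reals are added, there are $Y\subseteq\dom q$ and $\bar a$ with $Y\Vdash[\bar a]\in\vec E^*(q)\setminus\YY$. Lemma \ref{represent} gives a generic branch $x$ of $T$ with $I(x)\Vdash[x]\notin\YY$, which contradicts $\varphi(x)$.

Suppose that they all satisfy $\neg\varphi$. If some $Y\subseteq\dom q$ forced $[\bar a]\in\vec E^*(q)\cap\YY$, then Lemma \ref{represent} would give a generic branch $x$ of $T$ with $I(x)\Vdash[x]\in\YY$, which is again a contradiction.
\end{proof}

\begin{lemma}\label{canon}
Suppose that $E_j=E$ for all $j$. Let $f$ be a definable name, and suppose that $\dom p$ forces $f$ to be a function from $\vec E^*(p)$ to $\omega^\omega/\DD$. Then there are $q\le p$ and maps $f_i:E\to\omega$ such that $\dom q$ forces
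\[
f([\bar a])=[(f_i(\bar a[i]))_i]\qquad\text{for all }[\bar a]\in\vec E^*(q).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{represent} to the real parameter of $f$. We consider only threads with all but finitely many terms in $E(p)$. Generic threads have this property, since by density all but finitely many of their terms lie in any given member of the ultrafilter $\VV:=\VV_0$. (All the $\VV_j$ are equal here.)

Call $y:I(x)\to\omega$ a \emph{value} of $x$ if $I(x)\Vdash f([x])=[y]$. Two values of $x$ differ at only finitely many points, and a finite modification of a value is a value. A value of $x$ restricts to a value of any infinite subsequence of $x$.

\emph{Step 1: every generic thread has a value.} Otherwise $(\dagger)$ gives $T\in\bL$ none of whose generic branches has a value. By indivisibility, $E(q)$ contains pairs with arbitrarily large first coordinate. So there are $Y\subseteq\dom q$ and $\bar a$ with $Y\Vdash[\bar a]\in\vec E^*(q)$. Shrinking $Y$, we may assume that $Y\Vdash f([\bar a])=[y]$ for some $y\in\omega^\omega$. The generic branch $x$ of $T$ given by Lemma \ref{represent} then has the value $y\res I(x)$, a contradiction.

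For generic $x$, the set of values of $x$ is countable and is definable from parameters in $N[x]$. By Fact \ref{levy}(3) it is contained in $N[x]$. By the maximum principle in $N$, there is an $\bL$-name $\dot y$ whose interpretation $\dot y^x$ is a value of $x$ for every generic $x$.

\emph{Step 2: two conditions that agree.} Say that conditions $T,T'$ \emph{can disagree} if there are $S\le T$, $S'\le T'$ and a pair $(i,e)$ such that
\begin{itemize}
\item $i$ exceeds all indices in the trunks of $T$ and $T'$,
\item $(i,e)$ occurs in the trunks of both $S$ and $S'$, and
\item $S$ and $S'$ force different values for $\dot y(i)$.
\end{itemize}
Suppose that every two conditions can disagree. Build two decreasing sequences of conditions, alternately meeting the countably many dense sets in $N$ and creating a new disagreement. They determine generic threads $x,x'$ with infinitely many common terms $(i,e)$ at which $\dot y^x(i)\ne\dot y^{x'}(i)$. These terms form a thread with two values that differ everywhere, which is impossible. So we may fix $T,T'$ that cannot disagree.

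\emph{Step 3: the maps $f_i$.} Let $s'$ be the trunk of $T'$. Let $Z\in\VV$ consist of the pairs $(i,e)\in\suc_{T'}(s')$ with $i$ above the indices in both trunks. For $(i,e)\in Z$, choose $S'\le T'$ whose trunk extends $s'^\frown(i,e)$ and which decides $\dot y(i)$, and let $f_i(e)$ be the value decided. Put $f_i(e)=0$ for $(i,e)\notin Z$.

Let $x$ be a generic branch of $T$. Since $T,T'$ cannot disagree, $\dot y^x(i)=f_i(e)$ for each term $(i,e)$ of $x$ that lies in $Z$. All but finitely many terms do, so $i_j\mapsto f_{i_j}(e_j)$ is a value of $x$.

Finally, suppose that some $Y\subseteq\dom q$ forces that $[\bar a]\in\vec E^*(q)$ and $f([\bar a])\ne[(f_i(\bar a[i]))_i]$. Take $x$ as in Lemma \ref{represent}, for this $Y$, this $\bar a$ and our $T$. Then $e_j=\bar a[i_j]$ for all but finitely many $j$. So $I(x)$ forces the equality that $Y$ denies, although $I(x)\subseteq^*Y$.
\end{proof}

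\subsection{Proof of Theorem \ref{boxthm}}\label{proofbox}

\begin{proof}[Proof under \textup{(H1)}]
Fix a definable name for $\chi$ or $f$. After restricting $p$ to a smaller set in $\DD$, we may assume that $\dom p$ forces the name to denote a function of the stated kind. The restriction of $p$ to any infinite subset of $\dom p$ is a box. So by genericity of $\DD$ it suffices to show, in $V[G]$, that the boxes $q$ for which $\dom q$ forces the conclusion are dense below $p$.

We begin with an observation. Suppose that the shapes in $\vec E$ are indivisible below $r\le p$, and that $\chi$ is forced to be defined on $\vec E^*(r)$. Apply Lemma \ref{homog} successively to the sets $\YY_n=\{z:\chi(z)(n)=1\}$, obtaining $r\ge q_0\ge q_1\ge\cdots$. Let $q\le r$ be a $\le^*$-lower bound of this sequence. Then $\dom q$ forces $\vec E^*(q)\subseteq\vec E^*(q_n)$ for all $n$, so it forces $\chi$ to be constant on $\vec E^*(q)$.

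For (1), start with any box below $p$ and shrink it as in Lemma \ref{split}, obtaining shapes $E^1,\ldots,E^d$. Regard $\chi$ as a function of the increasing enumeration of a copy, where $\fK^*$ is ordered by the ultrapower of the order of $\omega$. Apply the observation to the constant sequences given by $E^1,\ldots,E^d$, one after the other. For the final box $q$, every copy of $\AAA$ in $q^*$ lies in one of the $d$ sets $(\vec E^s)^*(q)$, because $\DD$ is an ultrafilter. On each of these sets $\chi$ is constant.

For (2), finite $\fB$ is handled by the constant sequence $E_j=\Emb(\fB,\fK)$. If $\fB$ is infinite, we may assume that its universe is $\omega$, and we put $E_j=\Emb(\fB\res(j+1),\fK)$. These shapes are indivisible below every box, by Lemma \ref{split}. By \L o\'s's theorem $\vec E^*(q)=\Emb(\fB,q^*)$, so the observation applies.

For (3), argue as for (1), using Lemma \ref{canon} in place of the observation. The shapes $E^s$ are disjoint, so the maps obtained for them can be combined into one sequence $(f_i)$.
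\end{proof}

\begin{proof}[Proof under \textup{(H2)}]
Let $\Theta$ be the statement of Theorem \ref{boxthm} for all $\fK$, with the word ``definable'' deleted. It is a sentence about $\DD$ whose existential witnesses are reals. Let $\kappa$ be supercompact and let $G$ be generic for $\Col(\omega,{<}\kappa)$. If $\DD'$ is generic over $V[G]$, then every member of $L(\mathbb R)^{V[G]}[\DD']$ is definable in the sense of (H1), so this model satisfies $\Theta$ for $\DD'$. As $\DD'$ can contain any given infinite set, $L(\mathbb R)^{V[G]}$ satisfies that $([\omega]^\omega,\subseteq^*)$ forces $\Theta$. By Fact \ref{large}(1), so does $L(\mathbb R)^V$. By Fact \ref{large}(2), $\Theta$ holds in $\LRD$.
\end{proof}

\section{Big Ramsey degrees for definable colorings}\label{mainsec}

We now prove the main theorem. The factors may be finite or countably infinite, and no coherence between them is required.

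\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Let $\fM^*=\prod_{i\in\omega}\fM_i/\DD$ be an infinite ultraproduct of countable structures, and put $\KK=\age(\fM^*)$.
\begin{enumerate}
\item Suppose that $\AAA\in\KK$ has finite small Ramsey degree $t$ in $\KK$. For every definable $\chi:\binom{\fM^*}{\AAA}\to2^\omega$ there is an internal substructure $\fN^*$ with age $\KK$ such that $\chi$ takes at most $t$ values on $\binom{\fN^*}{\AAA}$.
\item Suppose that $\KK$ is a Ramsey class and that $\fB$ is countable with $\age(\fB)\subseteq\KK$. For every definable $\chi:\Emb(\fB,\fM^*)\to2^\omega$ there is an internal substructure $\fN^*$ with age $\KK$ such that $\chi$ is constant on $\Emb(\fB,\fN^*)$.
\end{enumerate}
In both cases $\fN^*$ contains a copy of every structure of size at most $\aleph_1$ whose age is contained in $\KK$.
\end{theorem}

\begin{proof}
Let $\fK$ be a structure on $\omega$ that is isomorphic to an elementary substructure of $\fM^*$. Its age is $\KK$. Let $n(i)$ be the largest $n\le i$ such that $\fK\res n$ embeds in $\fM_i$, and fix an embedding $g_i:\fK\res n(i)\to\fM_i$. By \L o\'s's theorem, $\{i:n(i)\ge n\}\in\DD$ for every $n$. As $\DD$ is a P-point, $n(i)$ tends to infinity on some $X\in\DD$. So $p=(\fK\res n(i))_{i\in X}$ is a small box.

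The maps $g_i$ induce an embedding $g:p^*\to\fM^*$. They are coded by a real, so the pullback of $\chi$ along $g$ is definable. Apply part (1) or (2) of Theorem \ref{boxthm} to this pullback, obtaining $q\le p$. The image $\fN^*$ of $q^*$ under $g$ is an internal substructure on which $\chi$ behaves as required. Since $\|H^q_i\|$ tends to infinity, every $\fK\res n$ embeds in $\fN^*$, so $\age(\fN^*)=\KK$. The last assertion is Fact \ref{universal}.
\end{proof}

Let $T_{\mathrm{def}}(\AAA,\fM^*)$ be defined like $T(\AAA,\fM^*)$, but with respect to definable colorings only. The assumption on the factors in the next corollary holds for the $\DD$-trending sequences of \cite{BDPS}.

\begin{corollary}[CH]\label{CH}
Let $\fM^*$ and $\KK$ be as in Theorem \ref{main}, and suppose that $\age(\fM_i)\subseteq\KK$ for every $i$.
\begin{enumerate}
\item $T_{\mathrm{def}}(\AAA,\fM^*)=t(\AAA,\KK)$ for every $\AAA\in\KK$.
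\item $\KK$ is a Ramsey class if and only if, for every countable $\fB$ with $\age(\fB)\subseteq\KK$, every definable map $\Emb(\fB,\fM^*)\to2^\omega$ is constant on $\Emb(\fB,\fN)$ for some copy $\fN$ of $\fM^*$ in $\fM^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under CH the size of $\fM^*$ is at most $\aleph_1$. So Theorem \ref{main} gives the inequality $\le$ in (1) and the forward implication in (2).

Let $d\le t(\AAA,\KK)$ be a positive integer. There are $\BB\in\KK$ and $k$ such that every member of $\KK$ has a $k$-coloring of its copies of $\AAA$ with at least $d$ values on each copy of $\BB$. By compactness each $\fM_i$ has such a coloring. The ultraproduct of these colorings is internal, hence definable, and by \L o\'s's theorem it takes at least $d$ values on each copy of $\BB$ in $\fM^*$. This proves (1).

Assume the partition property in (2). A coloring of copies induces a coloring of embeddings, so all small Ramsey degrees are $1$ by (1). Color an embedding of $\AAA$ by the linear order that it induces on $\AAA$ from the ultraproduct of the natural orders on the factors. Composing an embedding with a nontrivial automorphism of $\AAA$ changes its color. Hence every $\AAA\in\KK$ is rigid.
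\end{proof}

\begin{remark}
Every Polish space has a Borel injection into $2^\omega$, so the colors in Theorem \ref{main} may be taken from $[0,1]$ or from any Polish space. No continuity is needed, and the conclusion is exact rather than approximate.
\end{remark}

\begin{remark}
Suppose that $\KK$ is a Fra\"iss\'e class with limit $\fK$. The group $\mathrm{Aut}(\fK)$ is extremely amenable exactly when $\KK$ is a Ramsey class \cite{KPT}, and its universal minimal flow is metrizable exactly when $\KK$ has finite small Ramsey degrees \cite{Zucker}. Corollary \ref{CH} thus characterizes both dynamical properties by partition properties of the ultraproduct. In part (2) one may take $\fB=\fK$, for example the generic ordered graph or hypergraph \cite{AH,NR}.
\end{remark}

\section{Ultrapowers and the case of linear orders}\label{powers}

For ultrapowers we can use big boxes. The homogeneous copy is then internal, so CH is not needed and the whole partition relation holds in $\LRD$.

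\begin{theorem}\label{ultrapower}
Assume Hypothesis \ref{hyp}. Let $\fK$ be a countably infinite structure in which every finite substructure has finite big Ramsey degree, and put $\fK^*=\fK^\omega/\DD$. The following hold in $\LRD$.
\begin{enumerate}
\item $T(\AAA,\fK^*)=T(\AAA,\fK)$ for every $\AAA\in\age(\fK)$.
\item Suppose that every finite substructure of $\fK$ is rigid and has big Ramsey degree $1$. If $\fB$ is countable and $\age(\fB)\subseteq\age(\fK)$, then every map $\Emb(\fB,\fK^*)\to2^\omega$ is constant on $\Emb(\fB,\fN)$ for some copy $\fN$ of $\fK^*$ in $\fK^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\fK$ has universe $\omega$. The degrees $T(\AAA,\fK)$ are the same in $\LRD$ as in the full universe, since the two have the same reals. Let $p$ be the big box with $H^p_i=\fK$ for all $i\in\omega$, so that $p^*=\fK^*$. If $q\le p$ and $\dom q\in\DD$, then a sequence of isomorphisms $\fK\to H^q_i$ induces an isomorphism $\fK^*\to q^*$. The sequence is a real, so the isomorphism belongs to $\LRD$. Thus Theorem \ref{boxthm} gives (2) and the inequality $\le$ in (1).

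For the reverse inequality, put $d=T(\AAA,\fK)$ and choose a finite coloring $\tau$ of $\binom{\fK}{\AAA}$ that takes at least $d$ values on every copy of $\fK$. Let $\tau^*$ be its ultrapower. Let $f:\fK^*\to\fK^*$ be any embedding in $\LRD$, and let $S$ be the set of values of $\tau^*$ on the image of $f$. We show that $|S|\ge d$.

There are finitely many one-element structures up to isomorphism. Applying Theorem \ref{boxthm}(3) to each of them in turn, we obtain a big box $q$ with $\dom q\in\DD$ and maps $f_i:\omega\to\omega$ such that
\[
f([a])=[(f_i(a[i]))_i]\qquad\text{for all }[a]\in q^*.
\]

We claim that for $\DD$-almost all $i$ the map $f_i\res H^q_i$ is an embedding into $\fK$, and $\tau$ takes only values from $S$ on its image. Suppose that the first assertion fails. As the signature is finite, there is one atomic or negated atomic formula that, for $\DD$-almost all $i$, holds of some tuple $\bar a[i]$ from $H^q_i$ and fails of $f_i(\bar a[i])$. By \L o\'s's theorem it holds of $[\bar a]$ and fails of $f([\bar a])$, although $f$ is an embedding. Suppose that the second assertion fails. Then for $\DD$-almost all $i$ there is a copy $\bar a[i]$ of $\AAA$ in $H^q_i$ whose image under $f_i$ has its color outside $S$. So $[\bar a]$ enumerates a copy of $\AAA$ whose image under $f$ has its $\tau^*$-color outside $S$, contrary to the definition of $S$.

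For any $i$ as in the claim, the image of $H^q_i$ under $f_i$ is a copy of $\fK$ on which $\tau$ takes only values from $S$. Hence $|S|\ge d$.
\end{proof}

Theorem \ref{ultrapower} applies to the structures of \cite{BCHKV,Devlin,Dobrinen,Sauer}. We spell out what it says for $\mathbb Q^*=(\mathbb Q,<)^\omega/\DD$ and $\mathbb N^*=(\omega,<)^\omega/\DD$. Under CH, the order $\mathbb Q^*$ is the order $\eta_1$ studied in \cite[Section 6]{BDPS}.

\begin{corollary}[CH]
Assume Hypothesis \ref{hyp} and let $n\ge2$. The big Ramsey degree of $n$-tuples in $\mathbb Q^*$ is
\begin{enumerate}
\item infinite, if all colorings and all copies are allowed;
\item $1$, if the colorings are definable and the copies are arbitrary;
\item the tangent number $t_n$, if both are required to lie in $\LRD$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is shown in the proof of \cite[Corollary 6.3]{BDPS}. Part (2) follows from Corollary \ref{CH} and the finite Ramsey theorem. Part (3) follows from Theorem \ref{ultrapower} and Devlin's theorem, and does not use CH.
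\end{proof}

\begin{corollary}
Assume Hypothesis \ref{hyp}. In $\LRD$, the order $\mathbb N^*$ contains every countable linear order, and
\[
\mathbb N^*\lraw(\mathbb N^*)^\tau_2\qquad\text{for every countable order type }\tau.
\]
In particular, if ZFC is consistent with an inaccessible cardinal, then ZF+DC is consistent with the existence of a linear order with these properties.
\end{corollary}

\begin{proof}
Every countable order embeds in $\mathbb N^*$ by Fact \ref{universal}, and such an embedding is coded by a real. By the infinite Ramsey theorem, finite linear orders have big Ramsey degree $1$ in $(\omega,<)$. A coloring of the subsets of type $\tau$ induces a coloring of embeddings, so Theorem \ref{ultrapower}(2) applies.
\end{proof}

\section{Open problems and further directions}\label{open}

Our proof uses the genericity of $\DD$ to pass to very sparse sets of indices.

\begin{question}
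Under a large cardinal hypothesis, for which ultrafilters $\DD$ on $\omega$ does Theorem \ref{main} hold for all colorings in $\LRD$?
\end{question}

\begin{question}
Is an inaccessible cardinal needed for the consistency of Theorem \ref{main}?
\end{question}

The canonization theorem requires a pigeonhole principle for points, and so it says nothing when points have infinite big Ramsey degree.

\begin{question}
Does the equality $T(\AAA,\fK^*)=T(\AAA,\fK)$ hold in $\LRD$ for every countable $\fK$, including those with infinite degrees?
\end{question}

\section{Appendix: A criterion for generic threads}\label{appendix}

We prove Lemma \ref{criterion}, using the rank method of Baumgartner and Dordal \cite{BD}.

\begin{proof}[Proof of Lemma \ref{criterion}]
Let $D\in N$ be a dense subset of $\bL$, and work in $N$. Give a stem rank $0$ if it is the trunk of a member of $D$. For $\rho>0$, say that a stem $t$ has rank at most $\rho$ if it has rank $0$ or
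\[
\{(i,e):t^\frown(i,e)\text{ is a stem of rank less than }\rho\}\in\VV_{|t|}.
\]

Every stem has a rank. Indeed, if $t$ has no rank, then $\VV_{|t|}$-almost all of its immediate successors have no rank, because $\VV_{|t|}$ is an ultrafilter. So there is a condition with trunk $t$ in which no stem extending $t$ has a rank. This condition has an extension in $D$, whose trunk has rank $0$, a contradiction.

For each stem $t$ of rank $0$, choose $T_t\in D$ with trunk $t$. For an arbitrary stem $v$, let $Z(v)\in\VV_{|v|}$ be the intersection of the following finitely many sets:
\begin{itemize}
\item $\suc_{T_t}(v)$, for each initial segment $t$ of $v$ such that $t$ has rank $0$ and $v\in T_t$;
\item if $v$ has positive rank, the set of pairs that extend $v$ to a stem of smaller rank.
\end{itemize}
The function $Z$ belongs to $N$. So there is $j_0$ with $x(j)\in Z(x\res j)$ for all $j\ge j_0$. From $j_0$ on, the rank of $x\res j$ decreases as long as it is positive. Hence $t=x\res j_1$ has rank $0$ for some $j_1\ge j_0$. By induction, $x\res j\in T_t$ for all $j\ge j_1$. Thus $x$ is a branch of $T_t\in D$.
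\end{proof}

\end{document}
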